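\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{main}{Main Theorem}
\newtheorem*{easton}{Easton's Lemma}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cH}{\mathcal H}
\newcommand{\LD}[1]{\mathsf{LD}^{\mathrm{#1}}_\kappa}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\of}{\subseteq}
\newcommand{\rest}{\upharpoonright}
\newcommand{\pair}[1]{\langle#1\rangle}

\title{A short way to force the Laver diamond principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamkins proved that a measurable cardinal can be forced to carry a Laver function, and likewise for weakly compact, indescribable, unfoldable, strongly unfoldable, Ramsey and strongly compact cardinals. I give a simpler proof. The main labor in the usual arguments is to construct a generic filter for the tail of the image forcing. Here that filter is just forced. By Easton's lemma it can either be kept, because it adds no sets that need measuring, or be discarded, because the desired witness does not depend on it. No instance of the GCH is used.
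\end{abstract}

A \emph{Laver function} for a measurable cardinal $\kappa$ is a partial function $\ell$ from $\kappa$ to $V_\kappa$ such that every $A\in H(\kappa^+)$ equals $j(\ell)(\kappa)$ for some embedding $j:V\to M$ with critical point $\kappa$. For $A\of\kappa$ this says that $\ell(\gamma)=A\cap\gamma$ on a set of normal measure one, so $\ell$ is a very strong $\Diamond_\kappa$ sequence. Laver \cite{Lav} introduced such functions for supercompact cardinals. Hamkins \cite{Ham02} formulated their existence as a combinatorial principle, the \emph{Laver diamond}, throughout the large cardinal hierarchy. He observed that the principle fails in $L[\mu]$, where there is only one normal measure, and showed that it can nevertheless be forced. That forcing theorem is the subject of this article.

\begin{main}[Hamkins]\
\begin{enumerate}
\item If $\kappa$ is measurable, weakly compact, $\Pi^m_n$-indescribable, unfoldable, strongly unfoldable, Ramsey, strongly compact or $\theta$-supercompact, then in a set forcing extension $\kappa$ retains this property and the corresponding Laver diamond holds.
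\item For each of measurability, weak compactness, $\Pi^m_n$-indescribability, unfoldability and Ramseyness, there is a class forcing extension having the same cardinals of that kind and a universal Laver function for them.
\end{enumerate}
\end{main}

The basic case is measurability, for which \cite{Ham02} has three proofs, the first coming from \cite{Ham00}. Each arranges $2^\kappa=\kappa^+$, counts the dense sets of an ultrapower, and meets them in a recursion of length $\kappa^+$. Habi\v c's stronger theorem on joint Laver diamonds \cite{Hab} follows the same plan. Nonstationary supports, due to Friedman and Magidor \cite{FM} and simplified by Kaplan \cite{Kap}, give lifts with a prescribed value at $\kappa$ without the GCH, but they rest on a fusion lemma. The proof below has no preparatory forcing, iteration, counting of dense sets, diagonalization or fusion. For the smaller cardinals, one lemma replaces the separate constructions of generic filters. The exception is the Ramsey case, where I still meet $\kappa$ many dense sets by hand.

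The ingredients are known, and the simplification lies in how they are combined. The poset is Woodin's fast function forcing (see \cite{Ham00}), with names as values. Forcing over $V$ with the image of a poset goes back to Kunen and Paris \cite{KP}. Discarding a tail generic is the technique of Menas \cite{Men}, as used in \cite{Ham00}, and my treatment of strong compactness is essentially theirs. To apply that technique to small cardinals I use Hauser's observation \cite{Hau} that a restricted embedding lies in the target model, followed by a L\"owenheim--Skolem argument as in D\v zamonja and Hamkins \cite{DH}. The additional results of \cite{Ham02} on $\theta$-strong and superstrong cardinals are not reproved here.

Unless I say otherwise, an \emph{embedding} is an elementary embedding between transitive sets or classes with critical point $\kappa$. A \emph{$\kappa$-model} is a transitive model of $\mathrm{ZFC}^-$ of size $\kappa$ that contains $\kappa$ and is closed under ${<}\kappa$-sequences. I write $j[X]$ for the pointwise image of $X$. The value $\tau_G=\{\sigma_G\mid \pair{\sigma,p}\in\tau\text{ for some }p\in G\}$ is defined for every set $\tau$, whether or not it is a name.

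\section{The Laver diamond principles}\label{defs}

Each principle asserts that there is a partial function $\ell$ from $\kappa$ to $V_\kappa$ that \emph{anticipates} certain sets $A$ via certain embeddings $j$, meaning that $j(\ell)(\kappa)=A$.

The principle $\LD{meas}$ was stated above. For $\LD{\theta\text{-}sc}$, each $A\in H(\theta^+)$ is anticipated via some $j:V\to M$ with $j(\kappa)>\theta$ and $M^\theta\of M$. For $\LD{\theta\text{-}strc}$, each $A\in H(\kappa^+)$ is anticipated via some $j:V\to M$ with the \emph{$\theta$-cover property}: every subset of $M$ of size at most $\theta$ is contained in a set of $M$ that has size less than $j(\kappa)$ there. The principle $\LD{strc}$ asks for one $\ell$ that works for all $\theta$.

For the smaller cardinals, call a transitive set $B$ of size $\kappa$ with $\kappa,\ell\in B$ a \emph{domain}. Call it \emph{closed} if it contains all its subsets of size less than $\kappa$. The principle $\LD{wc}$ says that for every domain $B$, each $A\in B$ is anticipated via an embedding $j:B\to N$. The principle $\LD{unf}$ adds that $j(\kappa)$ can exceed any given $\theta$. The principle $\LD{sunf}$ says that for every closed domain $B$ and every $\theta$, any set at all is anticipated via some $j:B\to N$ with $j(\kappa)>\theta$ and $V_\theta\of N$. In each case the large cardinal property says that $\kappa$ is inaccessible and every $\kappa$-model has such embeddings, with no mention of $\ell$.

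A transitive set $N$ is \emph{$\Sigma^m_k$-correct} if it is closed under $|V_{\kappa+m-2}|$-sequences (under ${<}\kappa$-sequences when $m=1$), includes $V_{\kappa+m-1}$, and agrees with $V$ on $\Sigma^m_k$ statements about $V_\kappa$ with parameters in $N\cap V_{\kappa+m}$. By \cite{Hau}, an inaccessible $\kappa$ is $\Pi^m_n$-indescribable if and only if every $\kappa$-model has an embedding with $\Sigma^m_{n-1}$-correct target. The Laver diamond says that for every closed domain, each $A\in H(\kappa^+)\cup V_{\kappa+m-1}$ is anticipated via such an embedding.

The definition in \cite{Ham02} has $n$ in place of $n-1$ and lets $A$ range over $V_{\kappa+m}$. Theorem \ref{ind} treats every degree $k$ of correctness, so the indexing is immaterial, and for $m=1$ the range of $A$ is already covered. For $m\geq2$, anticipating all of $V_{\kappa+m}$ requires correct targets containing any prescribed element of $V_{\kappa+m}$. This is a stronger large cardinal property, since it reflects $\Sigma^m_{k+2}$ statements. Theorem \ref{ind} obtains the larger range of $A$ from exactly that hypothesis.

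A \emph{Ramsey structure} is a pair $\pair{M,F}$, where $M$ is a $\kappa$-model and $F$ is a weakly amenable, iterable, $M$-normal measure on $\kappa$. Following \cite{Ham02}, I call $\kappa$ \emph{Ramsey} if every subset of $\kappa$ lies in such a structure. Because $M$ is closed under ${<}\kappa$-sequences, these are the cardinals now called strongly Ramsey \cite{Git}. The principle $\LD{Ramsey}$ says that each $A\in H(\kappa^+)$ is anticipated via the ultrapower of a Ramsey structure containing $\ell$, $A$ and any given subset of $\kappa$.

Finally, a class function $\ell$ is a \emph{universal} Laver function for one of these notions if $\ell\rest\kappa$ is a Laver function for every cardinal $\kappa$ of that kind.

I use two standard facts about forcing with a poset $\P\in H(\lambda^+)$. The first is that every element of $H(\lambda^+)^{V[G]}$ has a name in $H(\lambda^+)$. The second is the following \cite[Lemma 15.19]{Jech}.

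\begin{easton}
If $|\P|\leq\lambda$, $\T$ is ${\leq}\lambda$-closed and $G\times H\of\P\times\T$ is $V$-generic, then every $\lambda$-sequence of elements of $V[G]$ in $V[G][H]$ lies in $V[G]$.
\end{easton}

I also use the familiar fact that anticipation depends only on the derived measure. Given $A\in H(\kappa^+)$, fix a surjection $e:\kappa\to\operatorname{tc}(\{A\})$ with $e(0)=A$, and put $\xi\mathrel E\zeta$ when $e(\xi)\in e(\zeta)$. Let $f_A(\gamma)$ be the image of $0$ under the Mostowski collapse of $\pair{\gamma,E}$. Any embedding $j$ has $j(E)\cap(\kappa\times\kappa)=E$, and so $j(f_A)(\kappa)=A$. Hence
\begin{equation}\label{star}
j(\ell)(\kappa)=A\quad\Longleftrightarrow\quad\kappa\in j(\{\gamma\mid\ell(\gamma)=f_A(\gamma)\}).
\end{equation}

\section{Forcing the Laver diamond at a measurable cardinal}\label{meas}

For inaccessible $\kappa$, let $\P=\P_\kappa$ consist of the functions $p\in V_\kappa$ such that for each $\gamma\in\dom(p)$,
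\begin{quote}
$\gamma$ is inaccessible, $p(\gamma)$ is a pair $\pair{\tau,\lambda}$, and $p\rest\gamma\in V_\gamma$.
\end{quote}
Order $\P$ by reverse inclusion. For generic $G\of\P$, define
$$\ell(\gamma)=\tau_G,\qquad\text{where }(\textstyle\bigcup G)(\gamma)=\pair{\tau,\lambda}.$$
This $\ell$ will be the Laver function in every case of part 1. The second coordinate $\lambda$ serves only to delay the next point of the domain. Let $\P^\lambda$ be the set of conditions whose domain lies strictly above $\lambda$.

\begin{lemma}\label{factor}
Suppose that $\gamma$ is inaccessible, $\lambda$ is a cardinal with $\gamma\leq\lambda<\kappa$, and $\tau\in H(\lambda^+)$. Let $c=\{\pair{\gamma,\pair{\tau,\lambda}}\}$. Then $\pair{r,q}\mapsto r\cup c\cup q$ is an isomorphism of $\P_\gamma\times\P^\lambda$ with $\P$ below $c$, and $\P^\lambda$ is ${\leq}\lambda$-closed.
\end{lemma}

\begin{proof}
An inaccessible $\delta$ has $c\in V_\delta$ exactly when $\delta>\lambda$, which gives the isomorphism. For such $\delta$, a union of $\lambda$ many elements of $V_\delta$ is in $V_\delta$. So the union of a descending sequence in $\P^\lambda$ of length at most $\lambda$ is a condition.
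\end{proof}

\begin{lemma}\label{lift}
Let $j:M\to N$ be an embedding in $V$, where $M$ is $V$ or a $\kappa$-model, and let $\lambda$ be a cardinal of $N$ with $\kappa\leq\lambda<j(\kappa)$. Suppose that $G\of\P$ is $V$-generic and $H\of j(\P)^\lambda$ is $N[G]$-generic. Then for every $A\in H(\lambda^+)^{N[G]}$, the embedding lifts to $j:M[G]\to N[G][H]$ with $j(\ell)(\kappa)=A$. Moreover, $H$ adds no $\lambda$-sequences over $N[G]$.
\end{lemma}

\begin{proof}
Take a $\P$-name $\tau\in H(\lambda^+)^N$ for $A$, and let $c=\{\pair{\kappa,\pair{\tau,\lambda}}\}$. By Lemma \ref{factor} in $N$, the conditions $r\cup c\cup q$ with $r\in G$ and $q\in H$ generate an $N$-generic filter $G^*\of j(\P)$. Since $j[G]=G=G^*\cap\P$, the embedding lifts with $j(G)=G^*$, and $j(\ell)(\kappa)=\tau_{G^*}=\tau_G=A$. The last claim is Easton's Lemma in $N$.
\end{proof}

\begin{theorem}\label{measurable}
Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. Then $\P\times j(\P)^\kappa$ forces that $\kappa$ is measurable and $\LD{meas}$ holds.
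\end{theorem}

\begin{proof}
Let $G\times H$ be $V$-generic. Since $M^\kappa\of M$, the poset $j(\P)^\kappa$ is ${\leq}\kappa$-closed in $V$, and so $H$ adds no $\kappa$-sequences over $V[G]$. Thus $V[G][H]$, $V[G]$ and $M[G]$ have the same $H(\kappa^+)$.

Given $A$ in this $H(\kappa^+)$, lift $j$ to $V[G]$ with $j(\ell)(\kappa)=A$, and in $V[G][H]$ form
$$U=\{X\in P(\kappa)^{V[G]}\mid\kappa\in j(X)\}.$$
All subsets of $\kappa$ in $V[G][H]$, and all $\kappa$-sequences of them, belong to $V[G]$. So $U$ is a normal measure in $V[G][H]$. By (\ref{star}) it contains $\{\gamma\mid\ell(\gamma)=f_A(\gamma)\}$, and by (\ref{star}) again $\ell$ anticipates $A$ via the ultrapower by $U$.
\end{proof}

\section{Forcing the other Laver diamond principles}\label{others}

Throughout this section $G\of\P$ is $V$-generic, and $\kappa$ is an inaccessible limit of inaccessibles, as all the cardinals in the Main Theorem are. Until the last theorem, the extension is just $V[G]$.

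\begin{lemma}\label{bounded}
For each $\beta<\kappa$ there is an inaccessible $\gamma<\kappa$ such that every $\beta$-sequence of ground model sets in $V[G]$ lies in the $\P_\gamma$-extension $V[G\cap V_\gamma]$. Hence $\kappa$ remains inaccessible. If a transitive model $N$ of $\mathrm{ZFC}^-$ with $\P\in N$ is closed under ${<}\kappa$-sequences in $V$, then so is $N[G]$ in $V[G]$.
\end{lemma}

\begin{proof}
By density, $G$ contains $\{\pair{\gamma,\pair{\emptyset,\gamma}}\}$ for some $\gamma>\beta$. Apply Lemma \ref{factor} and Easton's Lemma. For the last claim, a $\beta$-sequence of names from $N$ itself has a $\P_\gamma$-name that is a subset of $N$ of size less than $\kappa$, and that name is in $N$.
\end{proof}

Let me begin with the smaller cardinals. Given a domain $B\in V[G]$, choose a $\kappa$-model $M\in V$ containing a name for a surjection $e:\kappa\to B$. I say that such an $M$ \emph{captures} $B$. For any embedding $j:M\to N$ we have $H(\kappa^+)^M\of N$, because $X=j(X)\cap\kappa$ for $X\of\kappa$ in $M$. It follows that $e,B\in H(\kappa^+)^{N[G]}$.

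\begin{lemma}\label{small}
Suppose that $M$ captures $B$ and $j:M\to N$ is an embedding in $V$. Let $\eta$ be a limit ordinal with $\kappa<\eta<j(\kappa)$, and let $A\in V_\eta^{N[G]}$. Then $N[G]$ contains an embedding $h:B\to C$ with $h(\kappa)\geq\eta$ and $h(\ell)(\kappa)=A$. If $B$ is closed, we may arrange that in $N[G]$ the set $C$ contains all its subsets of size at most $|V_\eta|$, and in particular includes $V_\eta$.
\end{lemma}

\begin{proof}
In $N[G]$ let $\mu=|V_\eta|$ and $\lambda=2^\mu$. These are below $j(\kappa)$, which is inaccessible there. Force over $V[G]$ to add $H\of j(\P)^\lambda$, and lift $j$ so that $j(\ell)(\kappa)=A$. Work in $N[G][H]$, which has the same $\lambda$-sequences, and so the same $V_\eta$, as $N[G]$. It contains the embedding $j\rest B:B\to j(B)$, since this is the map $e(\xi)\mapsto j(e)(\xi)$.

Choose $X\prec j(B)$ of size at most $\lambda$ including $j[B]$ and $j(B)\cap V_\eta$. If $B$ is closed, then $j(B)$ contains all its subsets of size less than $j(\kappa)$. In that case, using $\lambda^\mu=\lambda$, let $X$ contain all its subsets of size at most $\mu$. Let $\pi:X\to C$ be the Mostowski collapse, and put $h=\pi\circ(j\rest B)$. The collapse fixes every element of the transitive set $j(B)\cap V_\eta$. These elements include the ordinals below $\eta$ and the pair $\pair{\kappa,A}\in j(\ell)$. So $h$ and $C$ have the required properties. Both have hereditary size at most $\lambda$, and therefore both lie in $N[G]$.
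\end{proof}

\begin{theorem}\label{wc}
If $\kappa$ is weakly compact, unfoldable or strongly unfoldable, then $\ell$ witnesses $\LD{wc}$, $\LD{unf}$ or $\LD{sunf}$, respectively, in $V[G]$.
\end{theorem}

\begin{proof}
Let $M$ capture the given domain $B$, and apply Lemma \ref{small}. For weak compactness any $j:M\to N$ will do, since each $A\in B$ lies in $N[G]$ and has rank below $(\kappa^+)^N$. For unfoldability, first choose $\eta$ above $\kappa$, $\theta$ and the rank of $A$, and then choose $j$ with $j(\kappa)>\eta$. For strong unfoldability, require also that $N$ include a rank initial segment of $V$ containing names for all elements of $V_\eta^{V[G]}$. Then $V_\eta^{N[G]}=V_\eta^{V[G]}$, so this set contains $A$ and is included in $C$.
\end{proof}

\begin{theorem}\label{ind}
Suppose that every $\kappa$-model has an embedding with $\Sigma^m_k$-correct target. Then in $V[G]$, for every closed domain, $\ell$ anticipates each $A\in H(\kappa^+)\cup V_{\kappa+m-1}$ via such an embedding. If in $V$ the target can always be chosen to contain a prescribed element of $V_{\kappa+m}$, then the same holds for all $A\in V_{\kappa+m}$.
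\end{theorem}

\begin{proof}
Let $M$ capture the domain, and take $j:M\to N$ with $N$ correct. If $A\in H(\kappa^+)$, put a name for $A$ into $M$. Under the additional hypothesis, put into $N$ an element of $V_{\kappa+m}$ coding a name for $A$.

As usual for forcing of size $\kappa$, the model $N[G]$ is correct in $V[G]$. Its closure comes from Lemma \ref{bounded} if $m=1$, and from $|\P|\leq|V_{\kappa+m-2}|$ if $m\geq2$. This closure gives $V_{\kappa+m-1}^{V[G]}\of N[G]$, which settles the case $k=0$. For $k\geq1$, let $\cH$ be the collection of sets of hereditary size at most $|V_{\kappa+m-1}|$. By the usual coding, agreement on $\Sigma^m_k$ statements means $\cH^N\prec_{\Sigma_k}\cH$. The forcing relation for $\Sigma_k$ formulas is $\Sigma_k$ over $\cH$, so $\cH^N[G]\prec_{\Sigma_k}\cH[G]$. These two structures are the versions of $\cH$ in $N[G]$ and $V[G]$, so $N[G]$ is correct.

In every case $A\in N[G]$. Apply Lemma \ref{small} with $\eta$ the least limit ordinal above $\kappa$ and the rank of $A$. The target $C$ has the same $V_{\kappa+m}$ as $N[G]$ and inherits the required closure from it. So $C$ is correct in $V[G]$.
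\end{proof}

\begin{theorem}\label{ramsey}
If $\kappa$ is Ramsey, then $\ell$ witnesses $\LD{Ramsey}$ in $V[G]$.
\end{theorem}

\begin{proof}
Take a Ramsey structure $\pair{M,F}$ in $V$ such that $H(\kappa^+)^M$ contains names for $A$ and for the given subset of $\kappa$. Its ultrapower $j:M\to N$ has a $\kappa$-model as target, and $P(\kappa)^N=P(\kappa)^M$ by weak amenability. The poset $j(\P)^\kappa$ is ${<}\kappa$-closed in $V$ and has only $\kappa$ many dense sets in $N$, so it has an $N$-generic filter $H\in V$. Since $G$ is generic over $N[H]\of V$, the filter $H$ is $N[G]$-generic.

Lift $j$ with $j(\ell)(\kappa)=A$, and let $F^*\in V[G]$ be the derived $M[G]$-normal measure. It is weakly amenable, because $N[G][H]$, $N[G]$ and $M[G]$ have the same subsets of $\kappa$. By Lemma \ref{bounded}, $M[G]$ is a $\kappa$-model. So $F^*$ is countably complete, and hence iterable by Kunen's theorem \cite[\S19]{Kan}. Its ultrapower anticipates $A$ by (\ref{star}).
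\end{proof}

I turn to the larger cardinals, where $\theta\geq\kappa$. The tail generic is discarded for strong compactness and kept for partial supercompactness.

\begin{theorem}\label{strc}
If $\kappa$ is $2^{\theta^{<\kappa}}$-strongly compact, then $\ell$ witnesses $\LD{\theta\text{-}strc}$ in $V[G]$. So if $\kappa$ is strongly compact, then $\ell$ witnesses $\LD{strc}$.
\end{theorem}

\begin{proof}
In $V$, let $I=P_\kappa\theta\times\kappa$, and let $S$ be the set of nice names for subsets of $I$, so that $|S|\leq2^{\theta^{<\kappa}}$. Take $j:V\to M$ with the $2^{\theta^{<\kappa}}$-cover property. Choose $s\in j(P_\kappa\theta)$ including $j[\theta]$, and $Y\in M$ including $j[S]$ with $\kappa\leq\lambda=|Y|^M<j(\kappa)$. Given $A\in H(\kappa^+)^{V[G]}$, force $H\of j(\P)^\lambda$ and lift $j$ with $j(\ell)(\kappa)=A$.

The set $Z=\{\sigma\in Y\mid\pair{s,\kappa}\in\sigma_{j(G)}\}$ lies in $M[G][H]$, and hence in $M[G]$. Therefore the $\kappa$-complete ultrafilter
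$$U=\{X\in P(I)^{V[G]}\mid\pair{s,\kappa}\in j(X)\}=\{\sigma_G\mid\sigma\in S,\ j(\sigma)\in Z\}$$
belongs to $V[G]$. Let $i$ be its ultrapower embedding there. The second projection of $I$ represents $\kappa$, since any smaller function is constant on a set in $U$. So $i$ has critical point $\kappa$ and derives the same normal measure as $j$, and (\ref{star}) gives $i(\ell)(\kappa)=A$. The first projection represents a set $t\supseteq i[\theta]$ of size less than $i(\kappa)$. This yields the $\theta$-cover property: if $\vec f=\pair{f_\alpha\mid\alpha<\theta}$, then every $[f_\alpha]_U$ lies in $\{i(\vec f\,)_\beta([\mathrm{id}]_U)\mid\beta\in t\}$.
\end{proof}

\begin{theorem}\label{sc}
If $\kappa$ is $\theta$-supercompact, then $\LD{\theta\text{-}sc}$ holds in a forcing extension.
\end{theorem}

\begin{proof}
Since $\kappa$ is $\theta^{<\kappa}$-supercompact \cite[22.11]{Kan}, we may assume $\theta^{<\kappa}=\theta$. By Lemma \ref{bounded} this equation persists to $V[G]$. Fix a $\theta$-supercompactness embedding $j:V\to M$, and force over $V[G]$ with $j(\P)^\theta$, which is ${\leq}\theta$-closed in $V$. The generic $H$ adds no $\theta$-sequences, so it changes neither $H(\theta^+)$ nor $P_\kappa\theta$ nor the power set of $P_\kappa\theta$.

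Given $A\in H(\theta^+)^{V[G]}=H(\theta^+)^{M[G]}$, lift $j$ with $j(\ell)(\kappa)=A$. As in Theorem \ref{measurable}, $U=\{X\of P_\kappa\theta\mid j[\theta]\in j(X)\}$ is a normal fine measure in $V[G][H]$. Code $A$ by a relation $E$ on $\theta$ as before, and let $f(x)$ be the image of $0$ under the collapse of $\pair{x,E}$. Then $j(f)(j[\theta])=A$, so $\{x\mid\ell(x\cap\kappa)=f(x)\}\in U$. The ultrapower $i$ by $U$ therefore has $i(\ell)(\kappa)=i(f)(i[\theta])=A$.
\end{proof}

This proves part 1 of the Main Theorem.

\section{Universal Laver functions}

I first treat all ground model cardinals of a given kind at once, and then rule out new ones. Each class forcing below is either a set or factors, for arbitrarily large $\lambda$, as a product of a poset of size at most $\lambda$ with a ${\leq}\lambda$-closed one. So it preserves ZFC by Easton's argument. Neither the GCH nor global choice is needed.

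For measurable cardinals, the tail generic can be supplied by the forcing itself.

\begin{theorem}\label{umeas}
A countably closed class forcing adds a function $\ell$ such that $\ell\rest\kappa$ witnesses $\LD{meas}$ for every $\kappa$ that is measurable in $V$.
\end{theorem}

\begin{proof}
For inaccessible $\alpha$, let $\A_\alpha$ be the atomic poset that selects one element of $H(\alpha^+)$. Let $\R_\alpha$ be the full-support product of all ${\leq}\alpha$-closed posets whose underlying set is a subset of $P(\alpha)$. Let $G$ be generic for the Easton-support product $\Q$ of the posets $\A_\alpha\times\R_\alpha$. Put $\ell(\alpha)=\tau_{G_{<\alpha}}$, where $\tau$ is the set selected at $\alpha$.

Let $j:V\to M$ be the ultrapower by a normal measure on $\kappa$. The poset $\Q_{<\kappa}\of V_\kappa$ has size $\kappa$ and $\Q_{\geq\kappa}$ is ${\leq}\kappa$-closed, so $V[G]$ has no new $\kappa$-sequences over $V[G_{<\kappa}]$. Factor
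$$j(\Q_{<\kappa})\cong\Q_{<\kappa}\times\A_\kappa\times\T.$$
In $V$, the poset $\T$ is ${\leq}\kappa$-closed and has size at most $|j(\kappa)|=2^\kappa$. A copy of it is thus a factor of $\R_\kappa$, and $V[G]$ contains a $V[G_{<\kappa}]$-generic filter $H\of\T$.

Given $A\in H(\kappa^+)^{V[G]}$, take a $\Q_{<\kappa}$-name $\tau\in H(\kappa^+)$ for it. Lift $j$ to $V[G_{<\kappa}]$ using $G_{<\kappa}$, the atom $\tau$ and $H$. Then $j(\ell\rest\kappa)(\kappa)=A$. As in Theorem \ref{measurable}, the derived measure is a normal measure in $V[G]$ whose ultrapower anticipates $A$.
\end{proof}

\begin{theorem}\label{usmall}
Let $K$ be the class of weakly compact, of $\Pi^m_n$-indescribable, of unfoldable or of Ramsey cardinals. A countably closed class forcing adds a function $\ell$ such that $\ell\rest\kappa$ witnesses the corresponding Laver diamond for every $\kappa\in K$.
\end{theorem}

\begin{proof}
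As in \cite{Ham02}, I forbid conditions to jump over elements of $K$. Conditions are now set functions $p$ with $\dom(p)\of\sup K$ that satisfy the requirements of Section \ref{meas} at each point of $\dom(p)$, and also have $p\rest\gamma\in V_\gamma$ for all $\gamma\in K$. Define $\ell$ as before.

At $\kappa\in K$ the forcing factors into the set $\P$ of conditions in $V_\kappa$ and the part consisting of conditions with domain disjoint from $\kappa$. The second factor is ${\leq}\lambda$-closed for all $\lambda$ below the next inaccessible after $\kappa$, if there is one, and is trivial otherwise. So it adds no sequences of length $|V_{\kappa+\omega}|$ over the first extension. It creates no new domains or sets to be anticipated, and it spoils no witnesses. We may therefore consider only a generic $G\of\P$.

The arguments of Sections \ref{meas} and \ref{others} apply to this $\P$, using models $M$ that contain $K\cap\kappa$, with one proviso. In Lemma \ref{lift}, $c$ must be a condition, which means that $j(K\cap\kappa)$ must miss the interval $(\kappa,\lambda]$. For weakly compact, indescribable and Ramsey cardinals this is automatic, since the $\lambda$ we need is below the least inaccessible of $N$ above $\kappa$.

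For unfoldability, fix $B$, $A$ and $\theta$, and choose $\eta$ and $j:M\to N$ as in Theorem \ref{wc}. If $j(K\cap\kappa)$ misses $(\kappa,\eta]$, then it misses $(\kappa,\lambda]$, and we are done. Otherwise let $\delta$ be its least element above $\kappa$. Lemma \ref{small} applies to all sufficiently large limit ordinals below $\delta$, and its witnesses have hereditary size less than $\delta$. So $V_\delta^{N[G]}$ satisfies:
\begin{quote}
for every ordinal $\beta$ there is an embedding $h$ of $B$ with $h(\kappa)>\beta$ and $h(\ell\rest\kappa)(\kappa)=A$.
\end{quote}
Every element of $K\cap\kappa$ is unfoldable in $V_\kappa$, so $\delta$ is unfoldable in $V_{j(\kappa)}^N$. Take there an embedding $i$ of a $\delta$-model, with critical point $\delta$ and $i(\delta)>\theta$. Since $\P$ is small relative to $\delta$, the embedding $i$ lifts to the extension by $G$ and fixes $B$, $\ell\rest\kappa$ and $A$. The transitive set $i(V_\delta^{N[G]})\in V[G]$ thus satisfies the displayed statement, and taking $\beta=\theta$ gives the desired embedding.
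\end{proof}

To finish part 2, add a Cohen real before applying Theorem \ref{umeas} or \ref{usmall}. Small forcing preserves all the cardinals concerned. By \cite{Ham03}, a Cohen real followed by countably closed forcing yields an extension $W$ with the $\omega_1$-approximation and cover properties over $V$. Such extensions have no new measurable, weakly compact or unfoldable cardinals \cite{Ham03}, and no new strongly Ramsey cardinals \cite{CGH}.

They have no new $\Pi^m_n$-indescribable cardinals either, by the idea behind the definability of the ground model. Let $\alpha$ be inaccessible in $W$, and let $V_{\alpha+i}$ refer to the ground model. The approximation property says that a set $X\of V_{\alpha+i}$ of $W$ lies in $V$ exactly when $X\cap a\in V$ for every $a\of V_{\alpha+i}$ that is countable in $V$. Such countable sets are coded by elements of $V_{\alpha+i}$. By induction, $V_{\alpha+m}$ is definable in $W$ from the predicate $V_\alpha$, uniformly in $\alpha$, without quantifiers of the highest type. Relativizing to this definition turns a $\Pi^m_n$ statement of $V$ into a $\Pi^m_n$ statement of $W$. Reflecting the latter to an inaccessible reflects the former.

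So every cardinal of the given kind in $W$ was one in $V$, and $\ell$ is universal. This completes the proof of the Main Theorem.

\medskip
The $\theta$-strong cardinals fit neither half of the method. An extender is too large to be recovered after the tail generic is discarded, and a tail generic that is kept must somehow be put into the target model. I close by asking whether this obstacle is real.

\begin{question}
Can the Laver diamond for a $\theta$-strong cardinal be forced by an argument that uses only Easton's Lemma to obtain the tail generic?
\end{question}

\end{document}
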